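# Quench Spectroscopy for Interacting Dissipative and Non-Hermitian Quantum Lattice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quench spectroscopy measures the exact complex quasiparticle energies of interacting open spin lattices. The result holds in any dimension, in the thermodynamic limit, and for Lindblad as well as no-click dynamics. We consider number-conserving interactions of any strength with losses, together with a small but finite generic perturbation and a small but finite global quench. The damping may be much weaker than the bandwidth. We show that the quench spectral function continues meromorphically across the two-quasiparticle continuum, where its only possible momentum-dependent singularity is a simple pole at $E_k+E_{-k}$. We then turn to the dissipative and non-Hermitian transverse-field Ising models at large field and prove that this pole has a nonzero residue. No mean-field, spin-wave or linear-response approximation is made.

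## I. Introduction

Quench spectroscopy extracts a dispersion relation $E_k$ from the space-time Fourier transform of equal-time correlations. A weak global quench creates pairs of opposite momenta, and the quench spectral function (QSF) displays a line at $2E_k$ [1]. The method has been implemented with Rydberg atoms [2] and on a superconducting processor [3]. It has also been adapted to the fermionic excitations of spin chains [4] and to systems without quasiparticles [5].

Despres [6] extended the method to dissipative and non-Hermitian models. His analysis uses mean-field equations for the lossy Bose-Hubbard chain. For the non-Hermitian Ising chain it uses spin-wave equations and a guessed form of their solution, from which it obtains the real part of the spectrum. Spin-wave theory can however fail in that model [7]. More recently, Li and Ueda [8] proposed to measure complex Liouvillian energies through the linear response of auxiliary levels, and tested their protocols on small systems.

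Beyond a quadratic theory two difficulties arise. A global quench creates a finite density of interacting excitations, which can destroy the oscillations predicted by linear response [9]. The pair line also lies inside a continuum of scattering states. We know of no earlier proof that the QSF of an interacting open system contains its exact spectrum.

In this work we give such a proof. We use the exponential ansatz of Kirkwood and Thomas [10], in a form known for density matrices from coupled-cluster theory [11]. Rigorous expansions of this kind have produced quasiparticle bands [12,13] and stability results for non-self-adjoint generators [14]. They perturb around uncoupled sites. Applied to relaxation, they would require couplings small compared with the damping, so that the linewidth would exceed the bandwidth. We remove this restriction with a Hilbert norm in which hopping is almost anti-symmetric as a generator and the nonlinear terms remain bounded. The two-particle analysis follows the general strategy of Malyshev and Minlos [15]. The distinction between kinematic and dynamical poles also appears in single-particle non-Hermitian scattering [16].

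Section II introduces the models and states the results. Sections III and IV develop the equation-of-motion and quasiparticle approaches, which Sec. V combines to obtain the QSF. Section VI treats the Ising model, Sec. VII discusses limitations, and Sec. VIII concludes. Technical proofs are given in the appendices.

## II. Dissipative and non-Hermitian spin lattices

### A. Model and quench procedure

We consider spins $1/2$ on the torus $(\mathbb Z/L\mathbb Z)^D$, with graph distance $|x|$ and $L$ large compared with all interaction ranges. We write the spins as hard-core bosons $\hat a_x$, with number operator $\hat N$ and empty state $|0\rangle$. An operator is even (odd) if it commutes (anticommutes) with $(-1)^{\hat N}$. The Hamiltonian is

$$\hat H=h\hat N+\sum_x\hat V_x .$$

The $\hat V_x$ are translates of any finite-range Hermitian operator that commutes with $\hat N$ and annihilates $|0\rangle$.

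The jump operators $\hat L$ are the one-body losses $\sqrt{2\gamma}\,\hat a_x$, with $\gamma>0$. We also allow translates of finitely many local operators that each lower $\hat N$ by a fixed integer $\ge2$, such as two-body losses on bonds. With $\hat H_{\rm eff}=\hat H-\frac i2\sum\hat L^\dagger\hat L$, the evolution reads

$$i\frac{d\hat\rho}{dt}=\mathcal L\hat\rho=\hat H_{\rm eff}\hat\rho-\hat\rho\hat H_{\rm eff}^\dagger+i\eta\sum\hat L\hat\rho\hat L^\dagger+\mathcal W\hat\rho . \tag{1}$$

Expectation values are normalized by $\operatorname{tr}\hat\rho$. The value $\eta=1$ gives Lindblad dynamics, $\eta=0$ the no-click limit, and intermediate values imperfect postselection [17].

The perturbation $\mathcal W$ is any translation-invariant finite-range superoperator that commutes with $\hat\rho\mapsto(-1)^{\hat N}\hat\rho(-1)^{\hat N}$. It may contain pair creation, gain, dephasing or non-Hermitian terms.

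The initial state is the ground state of $\hat N+\hat W_{\rm i}$, where $\hat W_{\rm i}$ is Hermitian, even, translation invariant and of finite range. The local terms of $\mathcal W$ and $\hat W_{\rm i}$ have norm at most $\lambda$.

### B. Quench spectral function

Let $\hat O,\hat O'$ be odd local operators of norm at most one. Their means vanish, so $G(R,t)=\langle\hat O_R\hat O'_0\rangle_t$ is a connected correlation function. Taking $L\to\infty$ first, we define

$$S_k(\omega)=\int_0^\infty dt\,e^{i\omega t}\sum_Re^{-ikR}\,[G(R,t)-G(R,\infty)] .$$

Let $v_k$ be the one-particle dispersion of $\sum_x\hat V_x$, and set

$$e_k=v_k+v_{-k},\qquad \nu=\omega-2h+2i\gamma .$$

The critical values of $e_k$, which are finite in number, are the van Hove thresholds.

**Theorem 1.** *Fix $D$, $\gamma$, $\hat V_x$, the losses, the ranges of all operators, and a compact interval $I$ containing no critical value of $e_k$. There exist $h_0,\lambda_0,\delta,C>0$ such that the following holds for $h\ge h_0$, $\lambda\le\lambda_0$ and $0\le\eta\le1$.*

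*(i) The thermodynamic limit of $G$ exists, and $\sum_R|G(R,t)-G(R,\infty)|\le C\lambda e^{-3\gamma t/2}$.*

*(ii) On the torus, let $\Lambda_0$ be the eigenvalue of $\mathcal L$ belonging to the long-time state. Then $\mathcal L$ has a band of exact eigenvalues $\Lambda_0+E_k^{(L)}$ of momentum $k$. As $L\to\infty$, $E_k^{(L)}$ converges to an analytic function $E_k=h-i\gamma+v_k+O(\lambda)$, which depends only on $\mathcal L$. If $\eta=0$ and $\mathcal W$ arises from a perturbation of $\hat H_{\rm eff}$, then $E_k^{(L)}$ is an exact excitation energy of that perturbed Hamiltonian.*

*(iii) For every real $k$, the QSF continues to the half-strip*

$$\mathcal S=\{\omega:\ \operatorname{dist}(\operatorname{Re}\nu,I)<\delta,\ \operatorname{Im}\nu>-\delta\}$$

*in the form*

$$S_k(\omega)=\frac{Z_k(\omega)}{\omega-E_k-E_{-k}}+B_k(\omega). \tag{2}$$

*The functions $Z_k$ and $B_k$ are meromorphic. Their poles lie in a discrete set $\mathcal P$ that depends neither on $k$, nor on the initial state, nor on the observables.*

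The point $E_k+E_{-k}$ belongs to $\mathcal S$ whenever $e_k\in I$. The position of the dispersive line therefore contains all orders in $\mathcal W$, and the finite density created by the quench neither shifts nor broadens it. The ratio of $\gamma$ to the bandwidth is arbitrary.

Our case study is the transverse-field Ising model (TFIM),

$$\hat H_{\rm I}(h)=\frac J4\sum_{\langle xy\rangle}\hat\sigma^x_x\hat\sigma^x_y+h\hat N ,$$

with jump operators $\sqrt{2\gamma}\,\hat a_x$ and no further perturbation. It is not quadratic for $D\ge2$ or for $\eta>0$. We quench from the ground state of $\hat H_{\rm I}(h_{\rm i})$. The choice $h_{\rm i}=h$ quenches the dissipation alone, and $h_{\rm i}=\infty$ is the polarized product state. Here $e_k=J\sum_j\cos k_j$, and we set

$$\Delta=h-i\gamma,\qquad g_0(\nu)=\int\frac{d^Dq}{(2\pi)^D}\,\frac1{\nu-e_q}.$$

**Theorem 2.** *Fix $D$, $J\neq0$, $\gamma>0$, and a compact interval $I\subset(-D|J|,D|J|)$ free of critical values. Let $\hat O=\hat O'=\hat\sigma^x$ and $\lambda=1/h+1/h_{\rm i}$. For all sufficiently large $h$ and $h_{\rm i}$ and all $\eta\in[0,1]$, the conclusions of Theorem 1 hold with $\mathcal P=\emptyset$. For $e_k\in I$, the only singularity of $S_k$ in $\mathcal S$ is a simple pole at $2E_k$, with*

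$$\operatorname*{Res}_{\omega=2E_k}S_k=\frac i4\Big(\frac1\Delta-\frac1{h_{\rm i}}\Big)\Big[\frac1{g_0(e_k+i0)}+O(\lambda)\Big]\neq0 . \tag{3}$$

*At real frequencies $\omega\in2h+I$,*

$$S_k(\omega)=\frac i4\Big(\frac1\Delta-\frac1{h_{\rm i}}\Big)\Big[\frac1{g_0(\nu)(\nu-e_k)}-1+O(\lambda)\Big]. \tag{4}$$

Below, constants depend only on the fixed data of the theorems. They never depend on $L$, $t$, $h$, $\eta$ or $\lambda$.

## III. Quench dynamics: equation-of-motion approach

### A. Cluster amplitudes

Introduce commuting variables $z_{x\pm}$ with $z_{x\pm}^2=0$. We identify the matrix unit $|X_+\rangle\langle X_-|$, where $X_\pm$ are sets of occupied sites, with the monomial $z^X$. Here $X$ is the corresponding set of *points* $(x,\pm)$. Put $n_\pm=|X_\pm|$ and $n=|X|$, and call $n_+-n_-$ the charge. Then

$$\mathcal L=K_0+\mathcal R+\mathcal W,\qquad K_0=h(n_+-n_-)-i\gamma(n_++n_-)+\mathcal V .$$

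The term $\mathcal V$ collects $\hat V_x$ and the no-jump part of the many-body losses. Its local terms conserve $n_\pm$, annihilate the constant $1$, and have nonpositive imaginary part in the monomial basis. The jump term $\mathcal R$ conserves the charge and lowers $n$ by at least two.

We seek $\hat\rho\propto e^c$, where $c=\sum_{X\ne\emptyset}c_Xz^X$ is translation invariant and of even degree. Equation (1) becomes the exact equation of motion (EoM)

$$i\dot c=F(c),\qquad F(c)=e^{-c}\mathcal Le^{c}\ \ \text{with its constant term removed.} \tag{5}$$

Fix finite sets of points $A_0,A_1,\dots,A_m$, with $A_1,\dots,A_m$ nonempty. We call a translation-invariant multilinear map $B$ a *vertex* if

$$|B(u_1,\dots,u_m)_X|\le C\sum_x\sum_{Y_1,\dots,Y_m}\prod_{j=1}^m|(u_j)_{X_j}| , \tag{6}$$

where $X=(A_0+x)\sqcup Y_1\sqcup\dots\sqcup Y_m$ and $X_j=(A_j+x)\sqcup Y_j$.

The operators $n_\pm$ are derivations, so they contribute linearly to $F$. Consider any other local term of $\mathcal L$. The monomials of $c$ that avoid its support commute with it and cancel in Eq. (5). The remaining exponentials terminate, because $z_{x\pm}^2=0$. Hence

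$$F(c)=F(0)+[h(n_+-n_-)-i\gamma n]\,c+\text{a finite sum of vertices evaluated at }(c,\dots,c).$$

Only $\mathcal W$ contributes to $F(0)$. This expression also defines $F$ on $\mathbb Z^D$.

We will need two more species of variables, the *markers* $\xi_x$ and $\xi'_x$, on which $\mathcal L$ does not act. They count as points of $X$ in what follows.

### B. The tour norm

For a length $\ell\ge1$, put $\chi(x)=(1+|x|/\ell)^{-D-1}$. We sum over closed tours through $X$:

$$\tau(X)=\sum_{\sigma}\prod_{p\in X}\chi\big(p-\sigma(p)\big).$$

Here $\sigma$ runs over the permutations of $X$ with a single cycle, and $\chi$ is evaluated on the sites of the points. Let $d(X)$ be the sum of the diameters of the $D$ coordinate projections of $X$. For $0<\alpha\le1/\ell$ and $0<\varepsilon\le1$, define

$$\|u\|_s^2={\sum_X}'\ \frac{n^s\,\varepsilon^{-n}e^{2\alpha d(X)}}{\tau(X)}\,|u_X|^2 . \tag{7}$$

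The primed sum is the sum per unit volume over nonempty $X$. Equivalently, $X$ carries as weight the fraction of its points located at site $0$, which also makes sense on $\mathbb Z^D$. The factor $1/\tau$ is a spatially resolved analogue of the factorial weights in Bombieri's inequality for products of polynomials [18].

**Lemma 1.** *The following bounds hold for $s\ge0$, on $\mathbb Z^D$ and uniformly on tori.*

*(a) A vertex with $\kappa=\sum_{j\ge1}|A_j|-|A_0|$ satisfies*

$$\|B(u_1,\dots,u_m)\|_{s-1}\le C_\ell\,\varepsilon^{\kappa/2}\sum_j\|u_j\|_{s+1}\prod_{i\ne j}\|u_i\|_3 .$$

*(b) Let $T$ be the sum of the translates of a local operator that conserves $n$, annihilates $1$, and has nonpositive imaginary part. Then $\operatorname{Im}\langle u,Tu\rangle_s\le(C/\ell)\|u\|_{s+1}^2$, and $T$ has norm at most $Cn$ in degree $n$. Here $C$ is independent of $\ell$ and $\varepsilon$.*

*(c) If $\varepsilon\le\varepsilon_0(\ell)$, then $\sum_{X\ni0}e^{2n+\alpha d(X)}|u_X|\le\|u\|_2$. The sum is over the sets with a point at site $0$.*

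The proof is in Appendix A. We now choose the parameters in order.

1. Take $\ell$ so large that the constants $C/\ell$ of (b), for $\mathcal V$ and for a marker hopping with dispersion $\pm v_{\pm k}$, add up to at most $\gamma/8$. Set $\alpha=1/\ell$.
2. Take $\varepsilon\le\varepsilon_0(\ell)$ so small that $\|\mathcal Ru\|_2\le(\gamma/32)\|u\|_4$. This is possible by (a), since $\kappa\ge2$ for $\mathcal R$.
3. Take $\lambda_0$ small and $h_0$ large.

We will repeatedly use the following **inversion criterion**. Let $T$ preserve each sector of fixed $n_\pm$ and fixed marker content. Suppose that on each sector $T$ is bounded, and one of $\pm\operatorname{Re}T$, $\pm\operatorname{Im}T$ is at least $\gamma n/8$. Then $\|T^{-1}u\|_4\le(8/\gamma)\|u\|_2$. By a Neumann series, $T$ remains boundedly invertible after adding an operator of norm at most $3\gamma/32$ from $\|\cdot\|_4$ to $\|\cdot\|_2$.

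### C. Relaxation after the quench

**Stationary state.** On polynomials without markers, $-\operatorname{Im}K_0\ge7\gamma n/8$. By Lemma 1(a), for $c,c'$ in the unit ball of $\|\cdot\|_4$,

$$\|F(c)-F(c')-K_0(c-c')\|_2\le\Big[\frac\gamma{32}+C\big(\lambda+\|c\|_4+\|c'\|_4\big)\Big]\|c-c'\|_4 . \tag{8}$$

The map $c\mapsto c-K_0^{-1}F(c)$ is thus a contraction on a small fixed ball. Its fixed point $c_\infty$ satisfies, for $c$ in that ball,

$$F(c_\infty)=0,\qquad\|c-c_\infty\|_4\le C\|F(c)\|_2 . \tag{9}$$

In particular $\|c_\infty\|_4\le C\lambda$. The linearization $K=F'(c_\infty)$ obeys

$$\|(K-K_0)u\|_2\le\frac{\gamma}{16}\|u\|_4 . \tag{10}$$

**Initial state.** Apply the same contraction to ket variables alone, with $\hat N+\hat W_{\rm i}$ in place of $\mathcal L$ and $n$ in place of $K_0$. It gives an eigenvector $e^{c_+}|0\rangle$ with $\|c_+\|_4\le C\lambda$, which depends continuously on $\hat W_{\rm i}$.

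A finite-range Hermitian perturbation of $\hat N$ has a nondegenerate ground state when its local terms are below a volume-independent threshold [13]. Scaling $\hat W_{\rm i}$ to zero therefore identifies our eigenvector with the ground state. The initial value $c(0)$ is $c_+$ plus its complex conjugate in the bra variables.

**Energy estimate.** Put $u=c-c_\infty$. For $\|u\|_3\le1$, Lemma 1(a) gives

$$\|F(c_\infty+u)-Ku\|_2\le C\|u\|_3\|u\|_4 .$$

We also have $|\langle u,u'\rangle_3|\le\|u\|_4\|u'\|_2$. As long as $C\|u\|_3\le\gamma/16$, it follows that

$$\frac12\frac{d}{dt}\|u\|_3^2=\operatorname{Im}\langle u,F(c_\infty+u)\rangle_3\le-\frac{3\gamma}4\|u\|_4^2\le-\frac{3\gamma}2\|u\|_3^2 .$$

The last step uses $n\ge2$. On the torus Eq. (5) is a finite system of differential equations, so its solution is global and

$$\|u(t)\|_3\le\|u(0)\|_3\,e^{-3\gamma t/2}. \tag{11}$$

The norm $\|\cdot\|_3$ with parameter $\varepsilon/2$ dominates every $\|\cdot\|_s$ with parameter $\varepsilon$. By running the arguments with $\varepsilon/2$, we obtain all bounds on $c_\infty$ and $u(t)$, and on $b$ below, for every $s$. The symbol $O(\cdot)$ for polynomials is understood in this sense. Appendix C takes the limit $L\to\infty$.

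**Observables.** For operators $T_1,\dots,T_j$ acting on polynomials, define the cumulant

$$\langle T_1;\dots;T_j\rangle_c=\partial_{s_1}\cdots\partial_{s_j}\log\operatorname{tr}\Big[\prod_i(1+s_iT_i)\,e^c\Big]_{s=0}.$$

An observable acts by left multiplication of $\hat\rho$. A polynomial acts by multiplication in the variables $z$.

**Lemma 2.** *Let $j\le4$. Suppose that $T_i$ acts only on the sites of $Z_i$ and has norm at most one for the $\ell^1$ norm of coefficients. In the ball $\sum_{X\ni0}e^{2n+\alpha d(X)}|c_X|<1/2$, the cumulant is analytic in $c$, and*

$$|\langle T_1;\dots;T_j\rangle_c|\le e^{-\alpha d(Z_1\cup\dots\cup Z_j)}\prod_i8e^{2|Z_i|+\alpha d(Z_i)} .$$

The proof is in Appendix B. Since $G(R,t)=\langle\hat O_R;\hat O'_0\rangle_{c(t)}$, Lemmas 1(c) and 2 with Cauchy's estimate give

$$\sum_Re^{-ikR}[G(R,t)-G(R,\infty)]=M_ku(t)+O(\|u(t)\|_2^2), \tag{12}$$

where $M_k$ is the bounded linear functional

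$$M_ku=\sum_Re^{-ikR}\langle\hat O_R;\hat O'_0;u\rangle_{c_\infty}.$$

The same estimate gives $|G(R,t)-G(R,\infty)|\le Ce^{-\alpha|R|}\|u(t)\|_2$. With Eq. (11), this proves Theorem 1(i).

## IV. Quasiparticle approach

We look for translates $b_x$ of an odd polynomial, and for a kernel $E(r)$, such that

$$Kb_x=\sum_yE(y-x)\,b_y . \tag{13}$$

Set $b=\sum_x\xi_xb_x$. Equation (13) reads $Kb=T_Eb$, where $T_E$ replaces $\xi_y$ by $\sum_xE(y-x)\xi_x$.

Write $b=b^0+\beta$ with $b^0=\sum_x\xi_xz_{x+}$. Let $P_1$ project on the monomials $\xi_xz_{y+}$, put $Q_1=1-P_1$, and require $P_1\beta=0$. We identify $E$ with the polynomial $T_Eb^0$. Let $E^0$ be the kernel with Fourier transform $h-i\gamma+v_k$. The two components of Eq. (13) are

$$E-E^0=P_1(K-K_0)(b^0+\beta),$$

$$(Q_1K-T_{E^0})\,\beta=-Q_1Kb^0+T_{E-E^0}\,\beta . \tag{14}$$

The sectors available to $\beta$ are of two kinds.

- With a single bra variable, $-\operatorname{Re}(K_0-T_{E^0})\ge2h-C$.
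- With three or more $z$ variables we have $n\ge4$, and $-\operatorname{Im}(K_0-T_{E^0})\ge\gamma(n-2-n/8)\ge\gamma n/8$.

By Eq. (10) and the inversion criterion, the operator on the left of Eq. (14) has a bounded inverse.

Next, $(K-K_0)b^0=O(\lambda)$, because $\mathcal Rb^0=0$. Moreover $(E,\beta)\mapsto T_E\beta$ is a vertex, with $A_0=\emptyset$, $A_1=\{z_{0+}\}$ and $A_2=\{\xi_0\}$. Equation (14) is therefore a contraction on a ball $\|\beta\|_4\le C\lambda$, and

$$b=b^0+O(\lambda),\qquad\sum_re^{\alpha|r|}|E(r)-E^0(r)|\le C\lambda . \tag{15}$$

Hence $E_k=\sum_rE(r)e^{-ikr}$ is analytic for $|\operatorname{Im}k_j|<\alpha$, and differs there from $h-i\gamma+v_k$ by $O(\lambda)$.

On the torus, $\mathcal Le^{c_\infty}=\Lambda_0e^{c_\infty}$. For odd $u$ there is no constant term to remove, so $Ku=e^{-c_\infty}(\mathcal L-\Lambda_0)(ue^{c_\infty})$. Thus $\sum_xe^{ikx}b_x\,e^{c_\infty}$ is an eigenvector of $\mathcal L$ with eigenvalue $\Lambda_0+E_k^{(L)}$.

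In the no-click case, $\mathcal L$ is the sum of a ket term and a bra term. The iterations then keep $c_\infty$ of that form, and keep $b$ free of bra variables. So $E_k^{(L)}$ is a difference of two eigenvalues of the non-Hermitian Hamiltonian. With Appendix C, this proves Theorem 1(ii).

## V. Quench spectroscopy of the interacting model

We now work on $\mathbb Z^D$ and use $\alpha/4$ in place of $\alpha$ in the norms (7). Lemmas 1 and 2 and Eqs. (10) and (12) remain valid. The objects already constructed keep their faster decay.

### A. Equation for a quasiparticle pair

For $\operatorname{Im}\omega>0$, the transform $\tilde u=\int_0^\infty e^{i\omega t}u(t)\,dt$ satisfies

$$(\omega-K)\tilde u=w(\omega),\qquad w(\omega)=iu(0)+\int_0^\infty e^{i\omega t}\,[F(c_\infty+u)-Ku]\,dt . \tag{16}$$

By Eq. (12),

$$S_k(\omega)=M_k\tilde u+s_k(\omega). \tag{17}$$

Both $w-iu(0)$ and $s_k$ are transforms of terms of second order in $u$. By Eq. (11) they are analytic for $\operatorname{Im}\omega>-3\gamma$. This is why the finite amplitude of the quench cannot move the pair line, which lies near $\operatorname{Im}\omega=-2\gamma$.

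Let $\mathfrak h$ be the space of even functions on $\mathbb Z^D$ with $\|f\|^2=\sum_re^{\alpha|r|/2}\chi(r)^{-2}|f(r)|^2$. Define

$$\Psi f=\frac12\sum_{x,y}f(x-y)\,b_xb_y .$$

This polynomial is obtained from $\sum f(x-y)\xi_x\xi'_y$ by two successive vertices, each contracting a marker with a copy of $b$. So $\Psi$ is bounded from $\mathfrak h$ to every $\|\cdot\|_s$. It differs by $O(\lambda)$ from the map $\Psi_0$ built with $b^0$.

Let $(Pu)(r)$ be the coefficient of $z_{0+}z_{r+}$ in $u$ for $r\neq0$, and set $(Pu)(0)=0$. Let $\pi_0$ be the projection of $\mathfrak h$ onto $r=0$. Then $P\Psi=1-\pi_0$. Consequently $Q=1-\Psi P$ is a projection onto $\ker P$, of norm at most $1+C\lambda$.

Differentiating Eq. (5) twice gives, up to constant terms,

$$K(b_xb_y)=(Kb_x)b_y+b_x(Kb_y)+F''(c_\infty)(b_x,b_y).$$

Let $\Omega$ be the convolution with symbol $\Omega_q=E_q+E_{-q}$. By Eq. (13),

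$$K\Psi f=\Psi\Omega f+\Gamma f,\qquad\Gamma f=\sum_rf(r)\,\Gamma_r,\qquad\Gamma_r=\frac12\sum_yF''(c_\infty)(b_{y+r},b_y). \tag{18}$$

The interaction $\Gamma$ has short range. To see this, take two copies of $b$, with markers $\xi$ and $\xi'$. By Lemma 1(a), $F''(c_\infty)$ evaluated on them has finite norms at the original exponent $\alpha$. Its terms with markers at separation $r$ have $d(X)\ge|r|$, so their norms at exponent $\alpha/4$ are $O(e^{-3\alpha|r|/4})$. Erasing a marker is a vertex, and therefore $\|\Gamma_r\|_2\le Ce^{-3\alpha|r|/4}$.

To take the hard core into account, fix $\omega_0=2h-4i\gamma$ and put

$$\Gamma'=\Gamma+\Psi\pi_0(\Omega-\omega_0).$$

By Eq. (15), its columns also satisfy $\|\Gamma'_r\|_2\le Ce^{-\alpha|r|/2}$.

Write $\tilde u=\Psi f+y$, with $f=P\tilde u$ and $Py=0$, and set $\varphi=(\omega-\Omega)f$. Since $f(0)=0$, we have $\pi_0\varphi=\pi_0(\omega_0-\Omega)f$. Equation (16) becomes

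$$\Psi(1-\pi_0)\varphi+(\omega-K)y=w+\Gamma'f . \tag{19}$$

Consider the quadrant $\operatorname{Re}\omega>h$, $\operatorname{Im}\omega>-3\gamma$, and the even sectors contained in $\ker P$.

- For $n\ge4$, $\operatorname{Im}(\omega-K_0)\ge\gamma(7n/8-3)\ge\gamma n/8$.
- For $(n_+,n_-)=(1,1)$ or $(0,2)$, $\operatorname{Re}(\omega-K_0)\ge h-C$.

On $\ker P$ we have $QK=K_0+Q(K-K_0)$. The inversion criterion shows that $\mathcal G(\omega)=(\omega-QK)^{-1}$ is analytic and uniformly bounded there, throughout the quadrant.

We apply $Q$ and then $P$ to Eq. (19). This is a Feshbach reduction, and it yields

$$y=\mathcal GQ\,(w+\Gamma'f),\qquad\varphi=\tilde Pw+\mathcal Uf, \tag{20}$$

where

$$\tilde P=P+P(K-K_0)\mathcal GQ,\qquad\mathcal U=\tilde P\,\Gamma'+\pi_0(\omega_0-\Omega).$$

The kernel $\mathcal U(\omega)$ is analytic in the quadrant. Its columns have norm at most $Ce^{-\alpha|r|/2}$ in $\mathfrak h$.

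### B. Continuation across the continuum

For large $\operatorname{Im}\omega$ we have $f=g\varphi$, where $g$ is the convolution with

$$g(\omega;r)=\int\frac{d^Dq}{(2\pi)^D}\,\frac{e^{iqr}}{\omega-\Omega_q}.$$

We use the standard deformation of the momentum torus [19], $q\mapsto q_\vartheta=q-i\vartheta\nabla e_q$. Choose $a>0$ such that $|\nabla e_q|\ge a$ whenever $\operatorname{dist}(e_q,I)\le3a$. For small fixed $\vartheta>0$, Taylor's formula gives

$$\operatorname{Im}e_{q_\vartheta}\le-\tfrac12\vartheta|\nabla e_q|^2,\qquad|e_{q_\vartheta}-e_q|\le a,\qquad|\operatorname{Im}q_\vartheta|\le\alpha/8 .$$

Take $\delta\le\min(a,\vartheta a^2/4,\gamma/2)$ and $\omega\in\mathcal S$.

- If $\operatorname{dist}(e_q,I)\le3a$, then $\operatorname{Im}(\nu-e_{q_\vartheta})\ge\vartheta a^2/4$.
- Otherwise $|\operatorname{Re}(\nu-e_{q_\vartheta})|\ge a$.

By Eq. (15), the denominator $\omega-\Omega_{q_\vartheta}$ therefore stays away from zero for small $\lambda$. For large $\operatorname{Im}\omega$, Cauchy's theorem shows that the deformation does not change the integral. Hence $g(\omega;r)$ continues analytically to $\mathcal S$, and

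$$|(g\varphi)(r)|\le\frac{Ce^{\alpha|r|/8}}{1+|\nu|}\,\|\varphi\| . \tag{21}$$

For $h\ge h_0$, the half-strip $\mathcal S$ lies inside the quadrant of Sec. V A. The operator $\mathcal Ug$ is a norm-convergent sum of rank-one operators on $\mathfrak h$. It is thus compact and analytic on $\mathcal S$, and it tends to zero as $\operatorname{Im}\omega\to\infty$.

The analytic Fredholm theorem [20] states that, for such a family, $(1-\mathcal Ug)^{-1}$ is meromorphic as soon as it exists at one point. Let $\mathcal P$ be its set of poles, which depends only on $\mathcal L$. Then

$$\varphi=(1-\mathcal Ug)^{-1}\tilde Pw \tag{22}$$

is meromorphic on $\mathcal S$ with values in $\mathfrak h$, and its poles lie in $\mathcal P$.

### C. The dispersive pole

All cumulants are now evaluated at $c_\infty$. Odd moments vanish, so

$$\langle\hat O_R;\hat O'_0;b_xb_y\rangle=\langle\hat O_R;b_x\rangle\langle\hat O'_0;b_y\rangle+\langle\hat O_R;b_y\rangle\langle\hat O'_0;b_x\rangle+\langle\hat O_R;\hat O'_0;b_x;b_y\rangle .$$

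Apply Lemma 2 at exponent $\alpha$ to each monomial $z^X$ of $b_x$, with support $X\cup\{x\}$, and sum with Lemma 1(c). The last cumulant is then at most $Ce^{-\alpha d(\{0,R,x,y\})}$, and the two-point cumulants decay exponentially.

Put $\zeta_k=\sum_Re^{-ikR}\langle\hat O_R;b_0\rangle$, and define $\zeta'_k$ likewise. Write $\hat f(k)=\sum_re^{-ikr}f(r)$. Summing over $R$ and $y$ at fixed $x-y$ gives

$$M_k\Psi f=\zeta_k\zeta'_{-k}\,\hat f(k)+\sum_rm_k(r)f(r),\qquad|m_k(r)|\le Ce^{-\alpha|r|/2}.$$

For large $\operatorname{Im}\omega$, $\hat f(k)=\hat\varphi(k)/(\omega-\Omega_k)$. Equations (17) and (20) now give Eq. (2), with

$$Z_k=\zeta_k\zeta'_{-k}\,\hat\varphi(k),\qquad B_k=\sum_rm_k(r)\,(g\varphi)(r)+M_k\,\mathcal GQ\,(w+\Gamma'g\varphi)+s_k . \tag{23}$$

The decay of $m_k$ and $\Gamma'$ beats the growth in Eq. (21). Both functions are therefore meromorphic on $\mathcal S$, with poles in $\mathcal P$. This completes the proof of Theorem 1. ∎

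## VI. Application to the transverse-field Ising model

### A. Reduction to the general model

We use a Schrieffer-Wolff rotation, chosen to be strictly local. Let $\hat s^\pm_x=e^{\pm i\pi/4}\hat a_x^\dagger+{\rm h.c.}$ and $\theta=-J/(8h)$, and put

$$\hat U=\exp\Big(-\frac{i\theta}2\sum_{\langle xy\rangle}\hat s^+_x\hat s^+_y\Big)\exp\Big(\frac{i\theta}2\sum_{\langle xy\rangle}\hat s^-_x\hat s^-_y\Big).$$

Each exponent is a sum of commuting terms. Conjugation by $\hat U$ therefore preserves finite range, as well as translation, inversion and parity symmetry.

To first order, the generator is $\theta\sum_{\langle xy\rangle}(\hat a_x^\dagger\hat a_y^\dagger-\hat a_x\hat a_y)$, which cancels pair creation. Term by term,

$$\hat U^\dagger\hat H_{\rm I}(h)\hat U=h\hat N+\frac J4\sum_{\langle xy\rangle}(\hat a^\dagger_x\hat a_y+{\rm h.c.})+O(1/h).$$

Likewise $\hat U^\dagger\hat a_x\hat U=\hat a_x+O(1/h)$ and $\hat U^\dagger\hat H_{\rm I}(h_{\rm i})\hat U/h_{\rm i}=\hat N+O(\lambda)$. Theorem 1 applies in the rotated frame. Inversion symmetry and the uniqueness of $b$ give $E_k=E_{-k}$.

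### B. Amplitude of the quench

Put $\Pi_\pm=\sum_{\langle xy\rangle}z_{x\pm}z_{y\pm}$ and $\mathcal A=\frac J8(1/\Delta-1/h_{\rm i})$. Denote the part of charge two by $[\,\cdot\,]_2$. We claim that

$$u(0)=O(|\mathcal A|),\qquad[u(0)]_2=\mathcal A\,\Pi_++O(\lambda|\mathcal A|). \tag{24}$$

Let $c^h$ be the initial value for $h_{\rm i}=h$. The hopping term annihilates $|0\rangle$, so $c^h=O(h^{-2})$. Differentiating the ground-state fixed-point equation with respect to $1/h_{\rm i}$ gives

$$c(0)-c^h=\frac J8\Big(\frac1h-\frac1{h_{\rm i}}\Big)\,[\Pi_++\Pi_-+O(\lambda)] .$$

The state $e^{c^h}$ commutes with the Hamiltonian, so only the dissipator contributes to $F(c^h)$. Since $\hat U^\dagger\hat N\hat U|0\rangle=2\theta\,\Pi_+|0\rangle+O(\theta^2)$, we find

$$F(c^h)=\frac{i\gamma J}{4h}(\Pi_++\Pi_-)+O(h^{-2}).$$

The polynomial $c'=c^h-\frac{i\gamma J}{8h^2}(\Pi_+-\Pi_-)$ thus satisfies $F(c')=O(h^{-2})$. By Eq. (9), $c'-c_\infty=O(h^{-2})$.

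Apart from its term $h(n_+-n_-)c$, the map $F$ is Lipschitz uniformly in $h$. The charge-two part of $F(c')-F(c_\infty)$ therefore gives $2h[c'-c_\infty]_2=O(h^{-2})$.

We add the three differences $c(0)-c^h$, $c^h-c'$ and $c'-c_\infty$. Since $1/\Delta=1/h+i\gamma/h^2+O(h^{-3})$ and $|1/h-1/h_{\rm i}|+h^{-2}\le C|\mathcal A|$, Eq. (24) follows.

### C. Residue and line shape

Consider first the operators of Sec. V with $\mathcal W=0$. Then $c_\infty=0$, $b_x=z_{x+}$ and $\Omega_q=2\Delta+e_q$, and all operators conserve the charge. The hard core gives $\Gamma'=-\Psi_0\Omega\pi_0$, so that

$$\mathcal U=-(1-\pi_0)\Omega\pi_0+\pi_0(\omega_0-\Omega).$$

Let $j\in\mathfrak h$ satisfy $j(0)=0$, and consider the equation $(1-\mathcal Ug)\varphi=j$. Put $f=g\varphi$. The identity $(\omega-\Omega)f=\varphi$ holds pointwise on $\mathcal S$ by continuation.

The row $r=0$ reads $(\omega-\omega_0)f(0)=0$, so $f(0)=0$. The other rows then give $\varphi(r)=j(r)$. Finally $\varphi(0)$ is fixed by

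$$(gj)(0)+g_0(\nu)\,\varphi(0)=0 .$$

We have $\operatorname{Im}g_0<0$ for $\operatorname{Im}\nu>0$. The same holds on $I+i0$, where the density of states is positive. After decreasing $\delta$, the continued function $g_0$ has no zero on the closure of $\mathcal S$.

Hence $1-\mathcal Ug$ is injective there, and so invertible. Its inverse is uniformly bounded, by continuity and by the decay at large $\operatorname{Im}\omega$. For $j=\mathbf 1_{|r|=1}$ we have $\hat j(q)=2e_q/J$ and $(gj)(0)=(2/J)(\nu g_0-1)$. Therefore

$$\hat\varphi(k)=\frac2J\Big[e_k-\nu+\frac1{g_0(\nu)}\Big]. \tag{25}$$

Now restore $\mathcal W$. By the estimates above, $\tilde P$, $\mathcal GQ$, $\mathcal Ug$ and $M_k$ change by $O(\lambda)$, uniformly on $\mathcal S$, and $\zeta_k=1+O(\lambda)$. A Neumann series shows that $\mathcal P=\emptyset$.

Also $w=iu(0)+O(|\mathcal A|^2)$ and $\mathcal A=O(\lambda)$. Equation (24) then gives

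$$\tilde Pw=i\mathcal A\,[\mathbf 1_{|r|=1}+O(\lambda)] .$$

Thus $Z_k(\omega)$ equals $i\mathcal A$ times the right side of Eq. (25), up to $O(\lambda|\mathcal A|)$. At the pole, $\nu=e_k+O(\lambda)$, which proves Eq. (3).

For real $\omega\in2h+I$, Eq. (11) gives $\tilde u=O(|\mathcal A|)$. Equation (16) then shows that $[\omega-h(n_+-n_-)]\tilde u=O(|\mathcal A|)$. The components of $\tilde u$ with charge other than two are therefore $O(|\mathcal A|/h)$.

At $\mathcal W=0$, the projection $Q$ annihilates $\Pi_+$ and the range of $\Gamma'$. By Eqs. (20) and (24), $[y]_2=O(\lambda|\mathcal A|)$. Hence

$$\tilde u=\Psi_0f+O(\lambda|\mathcal A|),\qquad S_k=\hat f(k)+O(\lambda|\mathcal A|).$$

Inserting $\hat f(k)=\hat\varphi(k)/(\omega-2E_k)$ gives Eq. (4) and completes the proof of Theorem 2. ∎

Linear spin-wave theory omits the constraint $f(0)=0$. At this order it replaces the bracket of Eq. (4) by $e_k/(\nu-e_k)$. In one dimension it thus predicts a weight $J\cos k$, whereas Eq. (3) gives $i|J\sin k|$, as expected for fermionic excitations [4,7]. In particular, the line is brightest at $k=\pi/2$, where the spin-wave weight vanishes at leading order.

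## VII. Feasibility and limitations

The protocol requires only a global quench and two-point measurements. For $\eta=1$ it requires no postselection. At real frequency the pole appears as a resonance centered at $2\operatorname{Re}E_k$, with half-width $-2\operatorname{Im}E_k$. By Theorem 1(i), stopping the observation at time $T$ changes the QSF at real frequencies by $O(e^{-3\gamma T/2})$.

The results have the following limits.

- The constants $\lambda_0$ and $h_0$ are not optimized. They depend on the ratio of damping to bandwidth and on the distance from $I$ to the thresholds. We do not claim that they include the numerical parameters of Ref. [6].
- In the general setting of Theorem 1 the residue may vanish, for instance when there is no quench. We have proved that it is nonzero for the TFIM.
- We do not treat $\gamma=0$, or the soft-core superfluid of Ref. [6]. Our lossy bosons are hard-core and dilute.
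- The initial state must be close to the state favored by the damping. With $\hat S^z=\hat a^\dagger\hat a-1/2$, the non-Hermitian Hamiltonian of Ref. [6] equals $-\hat H_{\rm eff}^*$ with $J\to-J$, up to a constant. Theorem 2 therefore applies to that Hamiltonian for spins initially polarized against the field. It does not apply to the opposite polarization used in Ref. [6], whose excitations are amplified.

## VIII. Conclusion

We have established quench spectroscopy for a class of interacting Lindblad and non-Hermitian lattice models in any dimension. In a spectral window away from the thresholds, the only singularity of the QSF that can disperse is a simple pole at the exact complex pair energy. Scattering and the finite amplitude of the quench affect only its weight and the background. For the Ising model we have shown that the pole is present, and we have computed its residue and line shape to leading order in the inverse fields.

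Natural extensions include strong quenches, soft-core bosons, long-range interactions, and the limit $\gamma\to0$ at fixed field.

## Appendix A: Proof of Lemma 1

The triangle inequality gives

$$\chi(x)\chi(y)\le\chi(x+y),\qquad\chi(x)\chi(y)\le2^{D+1}\chi(x+y)\,[\chi(x)+\chi(y)] . \tag{A1}$$

For the second bound, note that the longer of $x$ and $y$ has length at least $|x+y|/2$. Three facts follow for nonempty $X$.

1. Moving one point by a distance $j$ changes $\tau(X)$ by a factor between $(1+j/\ell)^{-2(D+1)}$ and its inverse. Indeed, at most two edges of each tour change.
2. Each tour through $X$ and a new point $y$ arises by inserting $y$ into a unique edge of a tour through $X$. Each site holds a bounded number of points, so
$$\tau(X\cup y)\le2^{D+2}\,\tau(X)\sum_{p\in X}\chi(p-y)\le C_\ell\,\tau(X).$$
3. If $y$ is within a bounded distance of some $p\in X$, inserting it just after $p$ gives $\tau(X\cup y)\ge\tau(X)/C$.

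Let $\tau_x(Y)$ be the tour sum for $Y$ together with an auxiliary point at site $x$. In the notation of Eq. (6),

$$\tau(X_j)\le C_\ell\,\tau_x(Y_j), \tag{A2}$$

$$\sum_{\substack{Y_1\sqcup\dots\sqcup Y_m=Y\\ \text{sizes fixed}}}\ \prod_j\tau_x(Y_j)\le\tau_x(Y), \tag{A3}$$

$$\sum_{x:\,A_0+x\subset X}\tau_x\big(X\setminus(A_0+x)\big)\le C_\ell\,n\,\tau(X). \tag{A4}$$

The bound (A2) follows from facts 1 and 2.

For (A3), concatenate the $m$ tours at $x$. For fixed sizes this is a bijection onto the orderings of $Y$. By Eq. (A1), skipping the intermediate visits to $x$ can only increase the weight.

For (A4) with $A_0=\emptyset$, sum the first inequality of fact 2 over $y$. If $A_0\neq\emptyset$, there are at most $n$ values of $x$, and facts 1 and 3 apply.

**Proof of (a).** Put $n_i=|X_i|$. Since $\sum_in_i=n+\kappa$, the dependence on $\varepsilon$ is the stated one, and we may set $\varepsilon=1$.

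Split the sum (6) according to the first index $j$ for which $n_j$ is maximal, and call the corresponding part $B^{(j)}_X$. By the Cauchy-Schwarz inequality,

$$|B^{(j)}_X|^2\le C\Big[\sum_{x,Y}\prod_i\tau(X_i)\prod_{i\ne j}n_i^{-2}\Big]\Big[\sum_{x,Y}\prod_i\frac{|(u_i)_{X_i}|^2}{\tau(X_i)}\prod_{i\ne j}n_i^2\Big].$$

The sizes $n_i$ with $i\ne j$ determine $n_j$. By Eqs. (A2)–(A4), the first bracket is at most $C_\ell\,n\,\tau(X)$.

Multiply by $n^{s-1}e^{2\alpha d(X)}/\tau(X)$ and sum over $X$. We use $n\le Cn_j$ and $d(X)\le C+\sum_id(X_i)$. By translation invariance, $\sum'_X\sum_x$ equals the unrestricted sum over $X$ at $x=0$. The sets $X_i\supset A_i$ can then be summed independently.

A sum over sets containing a given point is at most $\sum'n_i(\cdots)$. We obtain

$$\|B^{(j)}\|_{s-1}^2\le C_\ell\,\|u_j\|_{s+1}^2\prod_{i\ne j}\|u_i\|_3^2 .$$

**Proof of (b).** Let $\mu(X)^2$ be the weight in Eq. (7), and put $\psi=\mu u$. Let $T_0$ be the local term, with support $Z$. Translation invariance gives

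$$\langle u,Tu\rangle_s=\sum_{X,X'}(T_0)_{XX'}\,\frac{\mu(X)}{\mu(X')}\,\bar\psi_X\psi_{X'} .$$

Only sets meeting $Z$ contribute, and $X$ differs from $X'$ by boundedly many bounded moves. By fact 1 and $\alpha\le1/\ell$, the ratio of weights is $1+O(1/\ell)$.

With the ratio replaced by one, the imaginary part is nonpositive. The rows and columns of $T_0$ have boundedly many entries, so the error is at most

$$\frac C\ell\sum_{X\cap Z\ne\emptyset}|\psi_X|^2\le\frac{C'}\ell\|u\|_{s+1}^2 .$$

The same representation, applied to two different vectors, gives the norm bound.

**Proof of (c).** The left side is at most $\sum'ne^{2n+\alpha d(X)}|u_X|$. By the Cauchy-Schwarz inequality, this is at most $\|u\|_2\,(\sum'e^{4n}\varepsilon^n\tau(X))^{1/2}$.

There are four species of points. Summing along a tour gives $\sum'_{|X|=n}\tau(X)\le(4\sum_x\chi(x))^n$. It suffices to take $4e^4\varepsilon\sum_x\chi(x)\le1/2$. ∎

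## Appendix B: Proof of Lemma 2

Write $e^c=\prod_X(1+c_Xz^X)$ and expand the trace. Call each factor $c_Xz^X$ or $s_iT_i$ a *bond* $B$. Its weight $w_B$ is $|c_X|$ or $|s_i|$, and its support has $|B|$ sites.

The trace of a product of bonds is bounded by the product of their weights. It factorizes over groups of bonds with disjoint supports. We therefore have a hard-core gas whose polymers are the connected families of bonds.

Take $|s_i|\le\frac18e^{-2|Z_i|-\alpha d(Z_i)}$ and put $w'_B=w_Be^{\alpha d(B)}$. Then $\sum_{B\ni x}w'_Be^{2|B|}\le1$ for every site $x$.

Let $a_m$ be the supremum over $x$ of the sum of $\prod_Bw'_Be^{|B|}$ over the polymers that cover $x$ and have at most $m$ bonds. Remove from such a polymer one bond covering $x$. The remaining components meet that bond at distinct sites, so

$$a_{m+1}\le\sup_x\sum_{B\ni x}w'_Be^{|B|}(1+a_m)^{|B|}.$$

By induction, $a_m\le1$ for all $m$.

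We use the Kotecký-Preiss theorem [21] in the following form. Suppose that $\sum_{\mathsf P\ni x}|{\rm activity}(\mathsf P)|\,e^{|\operatorname{supp}\mathsf P|}\le1$ for all $x$. Then the cluster series for the logarithm of the partition function converges absolutely, and the clusters covering a given site have total absolute weight at most one.

We have verified this hypothesis for the enlarged weights $w'$. A cluster containing all the $T_i$ has $\sum_Bd(B)\ge d(Z_1\cup\dots\cup Z_j)$. With the original weights, such clusters therefore sum to at most $e^{-\alpha d(Z_1\cup\dots\cup Z_j)}$. Extracting the coefficient of $s_1\cdots s_j$ proves the bound. Absolute convergence gives analyticity, and the same series defines the cumulants on $\mathbb Z^D$. ∎

## Appendix C: Thermodynamic limit

On the torus, Lemma 1(c) bounds the coefficients of $c(t)$, $c_\infty$ and $b$ by $Ce^{-\alpha d(X)}$, uniformly in $L$ and $t$. By Eq. (5), the coefficients of $\dot c(t)$ are also bounded uniformly in $L$ at fixed $h$.

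Every sequence $L\to\infty$ thus has a subsequence along which all coefficients, and the kernel $E(r)$, converge locally uniformly in time. Fatou's lemma transfers the norm bounds to the limits.

For fixed $X\neq\emptyset$, the sum over $x$ in a vertex is finite if $A_0\ne\emptyset$. If $A_0=\emptyset$, some $X_j$ joins $x$ to a point of $X$, so the sum has a uniform exponential tail. The limits therefore solve the infinite-volume equations.

The stationary solution, the ground-state amplitudes and the pair $(b,E)$ are unique, because the contractions also hold on $\mathbb Z^D$. Two limiting trajectories are both $O(\lambda)$ in every $\|\cdot\|_s$, and by Eq. (5) they are differentiable in these norms. By Eq. (8), their difference has nonincreasing norm $\|\cdot\|_3$, so they coincide. The full sequence therefore converges.

Equation (15) then gives $E_k^{(L)}\to E_k$. In the series of Appendix B, the clusters of extent larger than $j$ contribute $O(e^{-\alpha j})$ uniformly in $L$. The others form an analytic function of finitely many coefficients. Hence $G(R,t)$ converges as well.
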